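# Central Places as Most Likely Retail Patterns: Hexagonal Maximizers of the Harris–Wilson Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Harris–Wilson retail model has many stable equilibria, and stochastic stability selects those that maximize a potential function. In two dimensions, these maximizers have been sought only among symmetric candidates. We solve the unrestricted problem for uniform demand and Euclidean travel costs when the agglomeration elasticity $\alpha$ lies in an interval $(1,\alpha_0]$ that does not depend on the city. The number, sizes, and locations of the retail centers are all free. In every sufficiently large equilateral periodic city, every global maximizer is exactly a central place system: equal centers with regular hexagonal market areas. The number of centers is a Löschian number, and it weakly decreases when travel becomes cheaper or agglomeration becomes stronger. In large cities of other shapes, including cities with a boundary, almost all retailers belong to locally hexagonal arrangements. The proof converts the recent sharp Fourier bounds for Gaussian pair energies into a sharp inequality for logit accessibility.

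**Keywords:** retail agglomeration; central place theory; potential games; equilibrium selection; crystallization.

**JEL Classification:** C62, C73, R12, R13

## 1. Introduction

Central place theory predicts that retail centers serving a uniform population form a triangular lattice with hexagonal market areas (Christaller, 1933; Lösch, 1940). Deriving this prediction from the behavior of firms is a long-standing problem. Free entry is compatible with many other arrangements (Eaton and Lipsey, 1976), and so is local stability.

The model of Harris and Wilson (1978), henceforth HW, turns the problem into a precise question. Consumers weigh the size of a center, with elasticity $\alpha>1$, against its distance, with decay rate $\beta>0$. Retailers enter until profits vanish. Osawa, Akamatsu, and Kogure (2020) observed that the model is a potential game, so that its stochastically stable states are the global maximizers of one function. They compared symmetric ("invariant") equilibria numerically on small grids, and found fewer centers at lower $\beta$ or higher $\alpha$. They left open whether asymmetric patterns can have higher potential.

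We answer this question in the Euclidean plane when increasing returns are weak.

First, no periodic pattern has a higher potential per unit area than the best hexagonal pattern, and no other pattern ties with it (Proposition 1). The competitors include irregular patterns and hierarchies of unequal centers.

Second, in every large equilateral periodic city the maximizers are exactly hexagonal, even when the ideal lattice does not fit the city. The number of centers moves monotonically through Lösch's numbers $a^2+ab+b^2$ as the parameters change (Proposition 2).

Third, hexagons do not come from the symmetry of the city. They also prevail in large square cities and in bounded cities of any smooth shape (Proposition 3).

These results hold for $1<\alpha\le\alpha_0$. The constant $\alpha_0$ is absolute, but we do not compute it.

## 2. Related literature

For two-dimensional HW models, the evidence on hexagons is numerical (Beaumont, Clarke, and Wilson, 1981; Osawa et al., 2020). Osawa, Akamatsu, and Takayama (2017) analyze local stability on a circle. In core–periphery models, Ikeda and Murota (2014) obtain Lösch's hexagons as bifurcating equilibria. These studies do not compare hexagons with all other states. The selection of global potential maximizers rests on Blume (1993) and Sandholm (2010, Section 12.2).

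Hexagons are known to be optimal when each consumer uses a single facility (Fejes Tóth, 1953; Bollobás and Stern, 1972; Morgan and Bolton, 2002). The closest results with endogenous sizes are those of Bourne, Peletier, and Theil (2014) and Bourne and Cristoferi (2021). These proofs split the objective into market areas. In the HW model every consumer visits every center with positive probability, and the objective does not split in this way.

We instead start from the Fourier method of Cohn and Kumar (2007). Our one deep external input is the existence of sharp Gaussian minorants for the triangular lattice, stated in Appendix A.2. It is proved in the preprints OpenAI (2026a,b), which report a Lean formalization. That theorem concerns pair interactions, whereas the HW potential couples arbitrarily many centers of variable size.

Several recent papers study rigidity. Leblé (2025) proves local optimality of the lattice for completely monotone pair energies, and Faulhuber and Petersen (2026) prove uniqueness among periodic configurations. Muratov and Simon (2026a,b) announce computer-assisted defect bounds for Coulomb energies. Building on these, Muratov (2026) obtains exact crystallization in a liquid drop model, with a smallness threshold that depends on the number of droplets. Our threshold is uniform in the number of centers.

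We borrow the counting of nearest neighbors from Heitmann and Radin (1980), and the idea of expressing long-range terms through nearest-neighbor bonds from Theil (2006).

## 3. The model

A *periodic city* is a torus $\mathbb T=\mathbb R^2/\Gamma$, where $\Gamma$ is a lattice. It represents a pattern repeated over the plane. A *bounded city* is a compact region $\Omega\subset\mathbb R^2$. In either case $A$ denotes the area. Demand is uniform, and we choose units so that its density and the operating cost of a retailer both equal one.

**Definition 1.** A *state* $x$ is a finite or countable family of distinct locations $z_i$ in the city, called *centers*, with sizes $x_i>0$ of finite sum.

Accessibility at $y$ is
$$S_x(y)=\sum_i x_i^\alpha K_\beta(y-z_i),\qquad K_\beta(y)=\frac{\beta^2}{2\pi}e^{-\beta|y|}.$$
In a periodic city, this sum includes all copies of each center. Consumers at $y$ divide their spending in proportion to its terms. Up to an additive constant, the HW potential is
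$$f(x)=\frac1\alpha\int_{\rm city}\log S_x(y)\,dy-\sum_i x_i. \tag{P}$$
The derivative $\partial f/\partial x_i$ is the profit of a retailer in center $i$, and profit at a vacant location is $-1$. Every maximizer of $f$ is therefore a spatial equilibrium.

Along each ray $\{cx:c>0\}$, the potential is largest on $\mathcal X=\{x:\sum_ix_i=A\}$. Writing $\langle\cdot\rangle$ for a spatial average, we can thus replace (P) by
$$\max_{x\in\mathcal X}J(x),\qquad J(x)=\langle\log S_x\rangle .$$

**Lemma 1.** *A global maximizer exists for every $\alpha>1$. There is an absolute constant $M_0$ such that, in a periodic city with $1<\alpha\le2$, every maximizer has finitely many centers and satisfies $\max S_x\le M_0\min S_x$.*

All proofs are in Appendix A.

## 4. Potential maximization in the plane

Identify $\mathbb R^2$ with $\mathbb C$. Let $\Lambda=\ell(\mathbb Z+e^{\mathrm i\pi/3}\mathbb Z)$ with $\ell=(4/3)^{1/4}$. This triangular lattice has one point per unit area. Let $\mu_\Lambda$ be its counting measure.

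**Definition 2.** A *hexagonal pattern with market area $m$* has centers of size $m$ at the points of a rotated and translated copy of $\sqrt m\,\Lambda$.

For such a pattern, $J$ equals
$$H(m)=(\alpha-1)\log m-\mathcal E(\beta\sqrt m),\qquad \mathcal E(\varepsilon)=-\langle\log (K_\varepsilon*\mu_\Lambda)\rangle .$$
The first term is the gain from larger centers. The second is the loss from uneven accessibility.

**Proposition 1.** *There is an absolute constant $\alpha_0>1$ such that the following hold for all $\alpha\in(1,\alpha_0]$ and $\beta>0$.*

*(a) The function $H$ has a unique maximizer $m_*$. It is continuous and strictly increasing in $\alpha$, proportional to $\beta^{-2}$, and satisfies*
$$m_*=\frac{4\pi}{\beta^2}\Big(\frac{6(\alpha-1)}{\zeta(3)}\Big)^{1/3}\Big(1+O\big((\alpha-1)^{1/3}\big)\Big).$$

*(b) In every periodic city, $J(x)\le H(m_*)$ for all $x\in\mathcal X$. Equality holds if and only if $x$ is a hexagonal pattern with market area $m_*$.*

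When $\alpha$ is near one, accessibility is nearly constant and its logarithm is nearly quadratic. This approximation alone cannot give (b), because in a large city its total error exceeds the cost of a single defect. The main step is to show that the error *relative to the hexagonal pattern* is a small multiple of the cost of the defects that are present.

For stronger increasing returns, the conclusion persists under a sufficiently tight cap on the size of centers.

**Corollary 1.** *Let $\alpha>1$ be arbitrary, and let $\bar x>0$ be at most the value of $m_*$ at elasticity $\min\{\alpha,\alpha_0\}$. In every periodic city, each $x\in\mathcal X$ with all $x_i\le\bar x$ satisfies $J(x)\le H(\bar x)$. Equality holds exactly for hexagonal patterns with market area $\bar x$.*

## 5. The equilateral city

A periodic city is *equilateral* if $\Gamma$ is a triangular lattice. It admits a hexagonal pattern with $N$ centers exactly when $N$ is a *Löschian number*, that is, $N=a^2+ab+b^2$ for integers $a,b$. The ideal number $\nu_*=A/m_*$ is usually not of this form. Retailers could absorb the mismatch through distortions, vacancies, or unequal sizes. The next result rules out all of these.

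**Proposition 2.** *There is an absolute constant $N_0$ such that the following hold in every equilateral city with $1<\alpha\le\alpha_0$ and $\nu_*\ge N_0$.*

*(a) Every global maximizer of the potential is a hexagonal pattern.*

*(b) Its number of centers $N$ is the largest Löschian number not above $\nu_*$ or the smallest not below $\nu_*$, whichever gives the larger $H(A/N)$. Every Löschian number $N\ge N_0$ is selected for some $\beta$.*

*(c) Suppose $(\alpha',\beta')\ne(\alpha,\beta)$ also satisfies the hypotheses, with $\alpha'\ge\alpha$ and $\beta'\le\beta$. Then any maximizer at $(\alpha',\beta')$ has at most as many centers as any maximizer at $(\alpha,\beta)$.*

Thus the restriction to symmetric patterns loses nothing in this regime. The number of centers does not halve at each transition, as it does on the $8\times8$ grid of Osawa et al. (2020). It passes through every large Löschian number.

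Stochastic stability is defined for finitely many zones, and the result carries over to fine zoning systems. Consider finite sets of zones in $\mathbb T$ whose demand distributions have total mass $A$ and converge weakly to the uniform one. Travel costs between zones at $y_j$ and $y_k$ are given by $e^{-\beta t_{jk}}=\sum_{\gamma\in\Gamma}e^{-\beta|y_j-y_k+\gamma|}$.

**Corollary 2.** *Under the hypotheses of Proposition 2, every sequence of potential maximizers of these finite models has a subsequence along which, for some $N$ as in (b), the $N$ largest centers converge in size and location to a hexagonal pattern. The total size of the remaining centers tends to zero.*

## 6. Cities of other shapes

A square periodic city admits no exact hexagonal pattern, and a boundary disturbs any pattern. We therefore use a local notion.

**Definition 3.** Let $0<\tau\le1/10$. A center is *$\tau$-hexagonal* if six other centers lie within $\tau\sqrt{m_*}$ of the respective vertices of a regular hexagon of radius $\ell\sqrt{m_*}$ around it, and all seven sizes are within $\tau m_*$ of $m_*$.

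**Proposition 3.** *Let $1<\alpha\le\alpha_0$. At any global maximizer, the share of retailers outside $\tau$-hexagonal centers is at most*

*(a) $C/(\tau^2\nu_*)$ in a periodic city, where $C$ depends only on the shape of $\Gamma$;*

*(b) $C/(\tau^2\beta)$ in a bounded city $\Omega$ with $C^2$ boundary, where $C$ depends only on $\Omega$ and $\alpha$.*

In (a), the exceptional retailers would fill only a bounded number of centers of ideal size, however large the city is. In (b), neither periodicity nor symmetry is assumed.

## 7. Concluding remarks

Under weak increasing returns, potential maximization in the HW model yields the single-good prediction of central place theory. Equal sizes, hexagonal geometry, and Lösch's numbers all emerge as conclusions.

Two limitations remain. First, we do not know whether $\alpha_0$ can be taken as large as the estimate $1.18$ of Ellam et al. (2018). We conjecture that Proposition 1(b) holds for every $\alpha>1$, but beyond $\alpha_0$ we prove only Corollary 1. Second, the proof uses the rotational symmetry of travel costs, and does not cover shortest-path distances on a street grid.

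## Appendix A. Proofs

The letters $c,C$ denote positive constants, which are absolute unless stated otherwise. Multiplying lengths by $\beta$ and sizes by $\beta^2$ reduces the model to $\beta=1$. We assume this except when varying $\beta$.

### A.1 Proof of Lemma 1

Take a maximizing sequence in $\mathcal X$, with sizes in decreasing order. Pass to a subsequence along which each size and location converges. Since
$$\sum_{i>n}x_i^\alpha\le A(A/n)^{\alpha-1},$$
the functions $S_x$ converge uniformly to the accessibility of the limit, which is nonzero. If mass were lost, or if two limiting centers coincided, scaling up or merging would raise $J$ above its supremum. So the limit is a maximizer.

Now let $\alpha\le2$ and $q=1/\alpha$. Let $d$ be the distance on $\mathbb T$ and $a$ the area of a unit ball in $\mathbb T$. Let $\tilde K$ be $a$ times the periodization of $K_1$. Then
$$\tilde K(y-z)\ge c\ \text{ if } d(y,z)\le2,\qquad \tilde K(y-z)\le Ce^{-d(y,z)/2},\qquad\int e^{-d(y,z)/8}dy\le Ca. \tag{1}$$
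For the first two bounds, note that the periodizations of $e^{-|y|}$ and $e^{-|y|/2}$ have $1$-Lipschitz logarithms. Their integrals are at most $C$ over $\mathbb T$ and at least $c$ over the unit ball at $0$. For the third, cover a ball of radius $r$ by $C(1+r^2)$ unit balls.

Write $x_i=a\omega_i^q$ and $\tilde S=\sum_i\omega_i\tilde K(\cdot-z_i)=a^{1-\alpha}S_x$. Up to a constant,
$$\alpha f=\int\log\tilde S-\alpha a\sum_i\omega_i^q .$$
Adding one unit of $\omega$ at any point $z$ costs at most $2a$ and gains at least $a\log(1+c/\tilde S(z))$. Hence $\tilde S\ge c$ at a maximizer.

The first-order condition is
$$a\omega_i^q=\int\frac{\omega_i\tilde K(y-z_i)}{\tilde S(y)}\,dy. \tag{2}$$
The integrand is at most $\min\{1,C\omega_ie^{-d/2}\}\le C\omega_i^{1/4}e^{-d/8}$, so $\omega_i\le C$. Equation (2) also gives $\omega_i^{q-1}\le C$, so there are finitely many centers.

Since $\tilde S\ge c$ and $\log\tilde S$ is $1$-Lipschitz, we have $1/\tilde S(y)\le C(e^{d(y,z_i)}/\tilde S(z_i))^{1/4}$. Inserting this in (2) gives
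$$c\le\omega_i^{q-1}\le C\tilde S(z_i)^{-1/4}.$$
Thus $\tilde S\le C$ at every center. Each unit disk of the plane therefore carries bounded total weight $\sum a\omega_i$, and $\tilde S\le C$ everywhere. ∎

For a bounded city that is a union of closed unit disks, the same argument applies with $a=1$ and $\tilde K=K_1$. It shows that a maximizer has finitely many centers and satisfies
$$S_x\ge c\ \text{ on the city},\qquad \sum_{|z_i-y|\le1}x_i^\alpha\le C\ \text{ for all }y. \tag{3}$$

### A.2 Gaussian energies

In A.2–A.5, $\mu=\sum_iw_i\delta_{z_i}$ is a positive periodic measure with finitely many atoms per period. Its torus $\mathbb T$ has area $\nu$, and
$$\sum_iw_i=\nu,\qquad\sum_iw_i\log w_i\ge0. \tag{N}$$
The index $i$ runs over one period, and $j$ runs over the whole plane. Integrals and norms of periodic functions are taken over $\mathbb T$. By (N),
$$W:=\sum_iw_i^2-\nu\ \ge\ \sum_iw_i(w_i-1-\log w_i)\ \ge0. \tag{4}$$

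For a radial function $V$, put
$$E[V]=\sum_{i,j}w_iw_jV(z_i-z_j),\qquad\Delta[V]=E[V]-\nu\sum_{\lambda\in\Lambda}V(\lambda).$$
We use $\hat V(\xi)=\int V(y)e^{-\mathrm i\xi\cdot y}dy$ and $\hat\mu(\xi)=\nu^{-1}\sum_iw_ie^{-\mathrm i\xi\cdot z_i}$. Dual lattices are scaled accordingly, so the shortest vectors of $\Lambda^*$ have length $2\pi\ell$. Poisson summation gives $E[V]=\nu\sum_\xi\hat V(\xi)|\hat\mu(\xi)|^2$, summed over the frequencies of $\mathbb T$.

Let $G_t$ be the Gaussian with $\hat G_t(\xi)=e^{-t|\xi|^2}$.

**Theorem** (OpenAI, 2026a, Section 1.2; 2026b). *For every $t>0$ there is a real radial Schwartz function $p_t$ such that $p_t\le G_t$ and $\hat p_t\ge0$ everywhere, $p_t=G_t$ on $\Lambda\setminus\{0\}$, and $\hat p_t=0$ on $\Lambda^*\setminus\{0\}$.*

No other property of $p_t$ is used.

**Lemma 2.** *With $b_t=\sum_{\xi\in\Lambda^*}t|\xi|^2e^{-t|\xi|^2}$,*
$$\Delta[G_t]\ \ge\ b_tW+\nu\sum_{\xi\ne0}\big(e^{-t|\xi|^2}-b_t\big)_+|\hat\mu(\xi)|^2\ \ge0.$$

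*Proof.* Let $g=G_t-p_t\ge0$. Then $E[g]\ge g(0)(\nu+W)$, and Poisson summation gives $\sum_\Lambda G_t=g(0)+\hat p_t(0)$. Hence
$$\Delta[G_t]\ge g(0)W+\nu\sum_{\xi\ne0}\hat p_t(\xi)|\hat\mu(\xi)|^2 .$$
This uses only $\sum w_i=\nu$. Applied to the lattice $\sqrt m\Lambda$ with weights $m$, it gives
$$\sum_{\xi\in\Lambda^*}\big(e^{-t|\xi|^2/m}-e^{-t|\xi|^2}\big)\ge g(0)(m-1)\quad\text{for all }m>0.$$
Equality holds at $m=1$, so the derivatives agree there and $g(0)=b_t$. Finally,
$$g(0)=\sum_\Lambda g=\hat g(0)+\sum_{\Lambda^*\setminus\{0\}}\hat G_t\ge\hat g(0)\ge|\hat g(\xi)|.$$
Therefore $\hat p_t\ge(\hat G_t-b_t)_+$. ∎

### A.3 A measure of disorder

Write $r_{ij}=|z_i-z_j|$. Call an atom *core* if its weight lies in $[1/2,2]$ and no other atom of weight at least $1/2$ is closer to it than $0.99\ell$. Split $\mu=\mu_c+\sigma$ into its core and non-core parts, and let $N$ be the number of core atoms per period.

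A *link* is an ordered pair of distinct core atoms at distance at most $1.01\ell$. By the law of cosines, two links from the same atom form an angle of at least $58^\circ$. So an atom has at most six links, and we call it *regular* if it has six. In that case consecutive links form an angle of at most $70^\circ$, and their endpoints are less than $1.2\ell$ apart.

Let $n$ be the number of irregular core atoms per period, and set
$$P=\sum_{0<r_{ij}\le1.5\ell}w_iw_j(r_{ij}-\ell)^2,\qquad X=\sum_{\text{links}}(r_{ij}-\ell),\qquad D=W+P+n+|X|.$$
If $D=0$, then all weights equal one, all atoms are core, and each has six neighbors at distance $\ell$ forming a regular hexagon. Thus $D=0$ exactly when $\mu$ is a rigid copy of $\mu_\Lambda$.

By (4) and the definition of $P$,
$$\sum_{\rm core}(w_i-1)^2+\sum_{\text{non-core}}(w_i+w_i^2)\le C(W+P). \tag{5}$$
Summing $1=2w_i-w_i^2+(w_i-1)^2$ over the core then gives
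$$|N-\nu|+\Big|\sum_{\rm core}(w_i-1)\Big|\le C(W+P). \tag{6}$$

With $\rho(y)=(1+|y|)^{-3}$, we also have
$$\int\rho*\sigma+\int(\rho*\sigma)^2+\int\rho*\sigma\,d\mu\le C(W+P). \tag{7}$$
The first term is bounded by (5). For the second, let $B$ be the disk of radius $1/4$. Then $\rho\le C\rho*1_B$, and $\int(1_B*\sigma)^2\le C(W+P)$ by (5) and the definition of $P$. For the third, use $\rho*\mu_c\le C$ and $\rho\le C\rho*\rho$.

In particular, if $|V|\le C\rho$, then deleting $\sigma$ changes $E[V]$ by $O(W+P)$.

**Lemma 3.** *There are smooth, compactly supported functions $V_0,V_1,V_2$ of $|y|^2$ such that*
$$D\le C\big(W+|\Delta[V_0]|+|\Delta[V_1]|+|\Delta[V_2]|\big).$$

*Proof.* Let $V_0\ge0$ equal $(|y|^2-\ell^2)^2$ for $|y|\le1.5\ell$ and vanish for $|y|\ge1.7\ell$. It vanishes on $\Lambda\setminus\{0\}$, so $P\le\Delta[V_0]$.

Let $0\le V_1\le1$ equal one near the circle $|y|=\ell$ and vanish unless $0.99\ell<|y|<1.01\ell$. Since $w_iw_j\le(w_i^2+w_j^2)/2$,
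$$6\nu+\Delta[V_1]\le\sum_{\rm links}w_i^2+C(W+P)\le6(\nu+W)-\frac n4+C(W+P).$$
This bounds $n$.

Let $V_2=(|y|-\ell)V_1$. On each link,
$$|w_iw_jV_2(z_i-z_j)-(r_{ij}-\ell)|\le C\big((w_i-1)^2+(w_j-1)^2+(r_{ij}-\ell)^2\big).$$
Hence $\Delta[V_2]=X+O(W+P)$. ∎

### A.4 Local sums

We next show that sums of smooth local quantities differ from their lattice values by $O(D)$. This requires the first-order terms to cancel.

For a regular atom $i$, consider the six triangles spanned by consecutive links. Let $d_i$ be the maximum of $|w_i-1|$ and the deviations of their side lengths from $\ell$. For an irregular core atom, put $d_i=1$. Then $\sum_id_i^2\le CD$.

Let $R$ range over $4,8,16,\dots$, and let $d_i(R)$ be the maximum of $d_j$ over core atoms with $r_{ij}\le2R$. Call $i$ *$R$-good* if $d_i(R)\le c_0R^{-3}$, where $c_0$ is a small absolute constant. Because core atoms are separated,
$$\sum_id_i(R)^2\le CR^2D,\qquad\#\{\text{core atoms that are not $R$-good}\}\le CR^8D. \tag{8}$$

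*Charts.* Let $\Lambda_R$ consist of the lattice points within $R$ nearest-neighbor steps of $0$. Given a link $(i,j)$ with $i$ $R$-good, let $T$ be the orientation-preserving isometry that sends $0$ to $z_i$ and the positive real axis through $z_j$.

Follow a shortest lattice path from $0$ to $\lambda\in\Lambda_R$, taking the corresponding link at each step. Each step has length and turning errors of at most $Cd_i(R)$. We therefore reach a core atom $\phi(\lambda)$ with
$$|z_{\phi(\lambda)}-T\lambda|\le CR^2d_i(R)\le1/100. \tag{9}$$
This atom is unique by separation, so it does not depend on the path. One more step shows that $\phi$ sends lattice edges to links.

The image of $\phi$ contains every core atom within $R/2$ of $z_i$. Indeed, such an atom is within $\ell/\sqrt3$ of $T\Lambda_R$, and $\ell/\sqrt3+1/100<0.99\ell$.

**Lemma 4.** *Let $F$ be a $C^2$ function of $(y_\lambda,\omega_\lambda)_{\lambda\in\Lambda_R}$ on the set where $y_0=0$, $|y_\lambda-\lambda|\le1/100$, and $|\omega_\lambda-1|\le1/100$. Suppose that $F$ and its partial derivatives up to order two are bounded by $\Theta$, and let $F_\Lambda=F((\lambda,1)_\lambda)$.*

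*Let $F_i$ be a periodic family of numbers indexed by core atoms, with $|F_i|\le\Theta$. Suppose that $F_i=F((T^{-1}z_{\phi(\lambda)},w_{\phi(\lambda)})_\lambda)$ for every link from an $R$-good atom $i$. Then*
$$\Big|\sum_{\rm core}F_i-\nu F_\Lambda\Big|\le C\Theta R^{12}D.$$

*Proof.* Fix a link from an $R$-good atom, and put $\eta_\lambda=T^{-1}z_{\phi(\lambda)}-\lambda$. The *linear elongation* of a lattice edge $e=(\lambda,\lambda')$ is $(\eta_{\lambda'}-\eta_\lambda)\cdot(\lambda'-\lambda)/\ell$. By (9), it equals $r_{\phi(e)}-\ell+O(R^4d_i(R)^2)$.

Interpolate $\eta$ affinely on the lattice triangles. On each triangle, the symmetric part of $\nabla\eta$ is a linear function of the three elongations. The antisymmetric parts on adjacent triangles differ by a linear function of their elongations, because the gradients agree along the common edge. On a triangle containing the edge $(0,\ell)$, the antisymmetric part is itself such a function, because $\eta_0=0$ and $\eta_\ell$ is real.

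Following a chain of at most $CR$ triangles thus expresses each $\eta_\lambda$ as a fixed linear combination of elongations, with coefficients of total size at most $CR^2$. Taylor's formula gives
$$F_i-F_\Lambda=\sum_ea_e(r_{\phi(e)}-\ell)+\sum_\lambda a'_\lambda(w_{\phi(\lambda)}-1)+O(\Theta R^8d_i(R)^2). \tag{10}$$
The coefficients do not depend on the link, and $\sum|a_e|+\sum|a'_\lambda|\le C\Theta R^4$.

Now fix a directed lattice edge $e$. We claim that the map $(i,j)\mapsto\phi(e)$ is injective on links from $R$-good atoms. If two charts agree on $e$, then by (9) their isometries differ by at most $Cc_0/R$ at both ends of $e$. They therefore differ by at most $Cc_0$ at $0$ and $\ell$, and the two links coincide.

The map commutes with periods, so it is also injective modulo periods. By (8), its image omits at most $CR^8D$ links per period. Summing over links from $R$-good atoms gives
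$$\sum(r_{\phi(e)}-\ell)=X+O(R^8D)=O(R^8D).$$
Taking $e$ to start at $\lambda$ and using (6) likewise gives $\sum(w_{\phi(\lambda)}-1)=O(R^8D)$.

Sum (10) and divide by six. Use (8) for the remainders and for the atoms that are not $R$-good, and use (6) to replace $N$ by $\nu$. ∎

Fix a smooth radial cutoff $0\le\chi\le1$ that equals one for $|y|\le1/2$ and vanishes for $|y|\ge1$.

**Lemma 5.** *(a) If $V$ is radial and $C^2$, and $|V|,|\nabla V|,|\nabla^2V|\le(1+|y|)^{-20}$, then $|\Delta[V]|\le CD$.*

*For (b) and (c), let $k$ be radial, Lipschitz, and $C^2$ off the origin. Suppose that $|k|$ and $|\nabla k|$ are at most $(1+|y|)^{-20}$, and that the same holds for $|\nabla^2k|$ when $|y|\ge1/4$. Let $g$ be $C^3$ on $[-C_1,C_1]$, where $C_1$ is a sufficiently large absolute constant. Then:*

*(b)* $\ \big|\int g(k*\mu_c)-\nu\langle g(k*\mu_\Lambda)\rangle\big|\le C\|g\|_{C^3}D$.

*(c) If $v$ is a real function on $\mathbb T$ with frequencies in $0<|\xi|\le1$, then* $\big|\int g(k*\mu_c)\,v\big|\le C\|g\|_{C^1}D^{1/2}\|v\|_2$.

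*Proof.* (a) Delete $\sigma$ using (7). Write $V$ as the telescoping sum associated with the truncations $V\chi(4\cdot/R)$. Its term $V^R$ is supported in $|y|\le R/4$ and has $C^2$ norm at most $CR^{-20}$. Apply Lemma 4 to $F_i=w_i\sum_{j\ \rm core}w_jV^R(z_i-z_j)$ with $\Theta=CR^{-18}$, and sum over $R$.

(b) Let $U_i$ be the Voronoi cell of $i$ among the core atoms, intersected with the unit disk at $z_i$. If $i$ is $4$-good, then $U_i$ is the hexagon cut out by its six neighbors. Its vertices depend smoothly on their positions. Lemma 4 with $F_i=|U_i|$ shows that the cells cover $\mathbb T$ except for a set of area $O(D)$. This set contributes $O(\|g\|_\infty D)$ to the integral.

Put $h_R=(k\chi(4\cdot/R))*\mu_c$, and
$$F_i^4=\int_{U_i}g(h_4),\qquad F_i^R=\int_{U_i}\big(g(h_R)-g(h_{R/2})\big)\quad(R\ge8).$$
For $R$-good $i$, the number $F_i^R$ depends only on the chart. To bound its derivatives for $R\ge8$, write the integrand as
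$$(h_R-h_{R/2})\int_0^1g'\big(h_{R/2}+s(h_R-h_{R/2})\big)\,ds.$$
The first factor is a sum of $O(R^2)$ terms of $C^2$ norm $O(R^{-20})$.

The singularity of $k$ causes no difficulty for any $R$. On the fixed disk $|y|\le1/4$ we differentiate only in the parameters, and the central atom stays at $0$. On the rest of the hexagon, all atoms are at distance at least $1/4$, so the integrand is $C^2$ in all variables. Thus Lemma 4 applies with $\Theta=C\|g\|_{C^3}R^{-18}$. Summing over $R$ proves (b).

(c) Let $\kappa$ be the Schwartz function with $\hat\kappa(\xi)=\chi(\xi/2)$, and put
$$Q=\kappa*g(k*\mu_c)-\langle g(k*\mu_\Lambda)\rangle .$$
The integral in (c) equals $\int Qv$. Since $2\pi\ell>2$, the function $Q$ vanishes identically when $\mu_c$ is replaced by any rigid copy of $\mu_\Lambda$. We claim that
$$|Q(y)|\le C\|g\|_{C^1}\sum_RR^{-15}d_i(R)\qquad(y\in U_i). \tag{11}$$

This is immediate if $i$ is not $4$-good. Otherwise fix a link from $i$ and compare $\mu_c$ with the counting measure of $T\Lambda$. At each scale $R$ at which $i$ is good, the chart matches $O(R^2)$ new pairs of atoms. By (9), each pair contributes at most $C\|g\|_{C^1}R^{-20}R^2d_i(R)$. At the first scale $R$ at which $i$ is not good, if there is one, all unmatched atoms together contribute at most $C\|g\|_{C^1}R^{-18}\le C\|g\|_{C^1}R^{-15}d_i(R)$. This proves (11).

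By (11), Cauchy–Schwarz, (8), and the bound on the uncovered area, $\|Q\|_2^2\le C\|g\|_{C^1}^2D$. ∎

The Gaussian inequalities can now be strengthened to a bound on the disorder.

**Lemma 6.** *$D\le C\Sigma$, where $\Sigma=\int_0^1t^2\Delta[G_t]\,dt$.*

*Proof.* Lemma 2 gives $W\le C\Sigma$. Put $s=|y|^2$ and $\vartheta(s)=\int_1^2e^{-as}da$. For each integer $l\ge0$, the function $\vartheta(s)e^{-ls}$ is a mixture of the $G_t$ with bounded density on a compact subinterval of $(0,1)$. Since $\Delta[G_t]\ge0$, every polynomial $p$ satisfies
$$\big|\Delta[\vartheta(s)p(e^{-s})]\big|\le C_p\Sigma .$$

Let $V$ be one of the functions in Lemma 3. As a function of $e^{-s}$, the quotient $V/\vartheta$ is smooth on $[0,1]$, because it vanishes near $0$. Approximate it by polynomials in $C^2[0,1]$. For any $\delta>0$ we obtain a polynomial $p$ such that $V-\vartheta(s) p(e^{-s})$ and its first two derivatives in $y$ are at most $\delta(1+|y|)^{-20}$. Lemma 5(a) then gives
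$$|\Delta[V]|\le C_\delta\Sigma+C\delta D.$$
Insert this in Lemma 3, and choose $\delta$ small enough to absorb the last term. ∎

### A.5 The logarithmic inequality

Let $u=K_\varepsilon*\mu-1$, $u_\Lambda=K_\varepsilon*\mu_\Lambda-1$, and
$$\Delta_\varepsilon=\int u^2-\nu\langle u_\Lambda^2\rangle=\Delta[K_\varepsilon*K_\varepsilon].$$
Since $\hat K_\varepsilon(\xi)=\varepsilon^3(\varepsilon^2+|\xi|^2)^{-3/2}$,
$$\Delta_\varepsilon=\frac{\varepsilon^6}2\int_0^\infty t^2e^{-t\varepsilon^2}\Delta[G_t]\,dt.$$
Put $Z=\sum_{\xi\in\Lambda^*\setminus\{0\}}|\xi|^{-6}$, so that $\frac12\int_0^\infty t^2b_t\,dt=3Z$. Lemmas 2 and 6 yield
$$\Delta_\varepsilon\ge\nu\sum_{\xi\ne0}\big(\hat K_\varepsilon(\xi)^2-3Z\varepsilon^6\big)_+|\hat\mu(\xi)|^2\ge0,\qquad \Delta_\varepsilon\ge c\varepsilon^6D\ \text{ if }\varepsilon\le1. \tag{12}$$

**Lemma 7.** *For every $M\ge1$ there are $\varepsilon_0,c>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $\mu$ satisfies* (N)*, and $M^{-1}\le K_\varepsilon*\mu\le M$, then*
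$$\langle\log(K_\varepsilon*\mu)\rangle\le-\mathcal E(\varepsilon)-c\,\varepsilon^6D/\nu .$$

*Proof.* Constants in this proof may depend on $M$. Put $\Phi(t)=t-\log(1+t)$ and $\Psi(t)=\Phi(t)-t^2/2$. Since $u$ and $u_\Lambda$ have mean zero, we must bound from below
$$I=\int\Phi(u)-\nu\langle\Phi(u_\Lambda)\rangle=\tfrac12\Delta_\varepsilon+\int\Psi(u)-\nu\langle\Psi(u_\Lambda)\rangle .$$

*Step 1: splitting frequencies.* Let $\gamma=(M+1)^{-2}$. Fix $\delta\le1$ with $24Z\delta^6\le\gamma/2$, and assume $\varepsilon\le\delta$. Define $k$ by
$$\hat k(\xi)=(1-\chi(\xi/\delta))(\varepsilon^2+|\xi|^2)^{-3/2}.$$
Write $u=h+v$ with $h=\varepsilon^3k*\mu$. Then $v$ has frequencies in $0<|\xi|\le\delta$, and $u_\Lambda=\varepsilon^3k*\mu_\Lambda$. For $|\xi|\le\delta$ we have $\varepsilon^6\le8\delta^6\hat K_\varepsilon^2$, so (12) gives
$$(1-\gamma/2)\|v\|_2^2\le\Delta_\varepsilon. \tag{13}$$

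A fixed multiple of $k$ satisfies the hypotheses of Lemma 5, uniformly in $\varepsilon$. Indeed, $|\nabla^l\hat k|\le C_l(1+|\xi|)^{-3-l}$ for every $l$. So $k$ is bounded, and integration by parts shows that all its derivatives decay faster than any power on $|y|\ge1/4$. Near the origin, $|\nabla(\varepsilon^{-3}K_\varepsilon)|\le1/(2\pi)$. The removed low-frequency part is even, and its gradient is at most $C|y|\int_{|\xi|\le1}|\xi|^{-1}d\xi$.

The bound $K_\varepsilon*\mu\le M$ implies that each unit disk has mass at most $C\varepsilon^{-2}$. Hence $\|h\|_\infty\le C\varepsilon$. For small $\varepsilon$, all arguments of $\Psi$ below lie in $[1/(2M)-1,\,M]$. On that interval, $\Phi''\ge\gamma$ and $|\Psi'''|\le C$.

*Step 2: the low frequencies.* We have
$$\Psi(h+v)-\Psi(h)-\Psi'(h)v-\Psi(v)=\int_0^v(v-t)\big(\Psi''(h+t)-\Psi''(t)\big)dt=O(\varepsilon v^2).$$
Also $\Psi(v)\ge-\frac12(1-\gamma)v^2$. By (13), $\int\Psi(v)\ge-(\frac12-\frac\gamma4)\Delta_\varepsilon$. Therefore
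$$I\ge\Big(\frac\gamma4-C\varepsilon\Big)\Delta_\varepsilon+\Big[\int\Psi(h)-\nu\langle\Psi(u_\Lambda)\rangle\Big]+\int\Psi'(h)v. \tag{14}$$

*Step 3: the high frequencies.* Write $h=h_c+h_\sigma$ according to $\mu=\mu_c+\sigma$. Then $|h_c|\le C\varepsilon^3$. By (7), $\|h_\sigma\|_1\le C\varepsilon^3D$ and $\|h_\sigma\|_2^2\le C\varepsilon^6D$.

We have $|\Psi'(h_c)|\le C\varepsilon^6$, and $|\Psi''|\le C\varepsilon$ between $h_c$ and $h$. Thus
$$\|\Psi(h)-\Psi(h_c)\|_1\le C\varepsilon^7D,\qquad\|\Psi'(h)-\Psi'(h_c)\|_2\le C\varepsilon^4D^{1/2}.$$
On a fixed bounded interval, $\Psi(\varepsilon^3\cdot)$ has $C^3$ norm $O(\varepsilon^9)$, and $\Psi'(\varepsilon^3\cdot)$ has $C^1$ norm $O(\varepsilon^6)$. Lemma 5(b) and (c) give
$$\Big|\int\Psi(h_c)-\nu\langle\Psi(u_\Lambda)\rangle\Big|\le C\varepsilon^9D,\qquad\Big|\int\Psi'(h_c)v\Big|\le C\varepsilon^6D^{1/2}\|v\|_2 .$$

By (12) and (13), the last two terms of (14) are therefore $O(\varepsilon\Delta_\varepsilon)$. For small $\varepsilon$ we conclude that $I\ge\gamma\Delta_\varepsilon/8\ge c\varepsilon^6D$. ∎

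### A.6 Proofs of Proposition 1 and Corollary 1

Fix an absolute constant $M\ge M_0$, large enough also for the construction in A.8. Call a periodic state *balanced* if it has finitely many centers and $\max S_x\le M\min S_x$.

*The function $H$.* The series
$$u_\Lambda(y)=\varepsilon^3\sum_{\xi\in\Lambda^*\setminus\{0\}}(\varepsilon^2+|\xi|^2)^{-3/2}e^{\mathrm i\xi\cdot y}$$
converges uniformly and is analytic in $\varepsilon$ near $0$. So $\mathcal E=\langle\Phi(u_\Lambda)\rangle$ is analytic there, with $\mathcal E(\varepsilon)=Z\varepsilon^6/2+O(\varepsilon^8)$. Choose $m_0\le\min\{1,\varepsilon_0^2\}$ such that, on $(0,m_0]$,
$$\frac{dH}{d\log m}=\alpha-1-\frac{3Z}2m^3(1+O(m)),\qquad -Cm^3\le\frac{d^2H}{d(\log m)^2}\le-cm^3. \tag{15}$$
For $\alpha$ close to one, $H$ has a unique maximizer $m_*\le m_0/3$ on this interval. It is continuous and strictly increasing in $\alpha$. Moreover, $H(m_*)\to0$ and $m_*^{\alpha-1}\to1$ as $\alpha\downarrow1$.

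The classical factorization of the lattice zeta function gives $Z=6\zeta(3)L(3,\chi_{-3})/(2\pi\ell)^6$, where $L(3,\chi_{-3})=4\pi^3/(81\sqrt3)$. Thus $Z=\zeta(3)/(576\pi^3)$, and (15) yields the formula in (a).

*Normalizing a state.* Let $x\in\mathcal X$ be balanced. Define $m$ by
$$m^{\alpha-1}=\frac1A\sum_ix_i^\alpha .$$
Divide all lengths by $\varepsilon=\sqrt m$, and give center $i$ the weight $w_i=(x_i/m)^\alpha$. The new torus has area $\nu=A/m$, and $\sum w_i=\sum w_i^{1/\alpha}=\nu$. The inequality $w^{1/\alpha}\ge w-(1-1/\alpha)w\log w$ then gives (N). Furthermore,
$$J(x)=(\alpha-1)\log m+\langle\log(K_\varepsilon*\mu)\rangle,\qquad M^{-1}\le K_\varepsilon*\mu\le M.$$

If $m\le m_0$, Lemma 7 gives
$$J(x)\le H(m)-c\,m^3D/\nu. \tag{16}$$

Suppose instead that $m>m_0$. Some weight is at least one, so $m/(2\pi)=K_\varepsilon(0)\le M$. By (12), and because $\hat K_\varepsilon$ increases with $\varepsilon$,
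$$\langle\Phi(u)\rangle\ge\frac{\langle u^2\rangle}{2M^2}\ge\frac{\langle u_\Lambda^2\rangle}{2M^2}\ge c .$$
Hence $J(x)\le(\alpha-1)\log(2\pi M)-c$. Choosing $\alpha_0$ close enough to one, we obtain $J(x)\le H(m_*)-c/2$ in this case.

*Conclusion.* In both cases $J(x)\le H(m_*)$, with equality only if $m=m_*$ and $D=0$. By Lemma 1 every maximizer is balanced, which proves (b). Applying (b) to a hexagonal pattern on its own torus shows that $m_*$ is the unique maximizer of $H$ on $(0,\infty)$. This completes (a). ∎

The proof also gives a stability estimate. For balanced $x\in\mathcal X$, put $\theta=(H(m_*)-J(x))/m_*^3$. If $\theta$ is below a small absolute constant, then $m\le m_0$, and (15) and (16) imply
$$|\log(m/m_*)|^2+D/\nu\le C\theta. \tag{17}$$

*Proof of Corollary 1.* Choose $\alpha'\in(1,\min\{\alpha,\alpha_0\}]$ with $m_*(\alpha')=\bar x$. Since $x_i^\alpha\le\bar x^{\alpha-\alpha'}x_i^{\alpha'}$,
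$$J_\alpha(x)\le(\alpha-\alpha')\log\bar x+J_{\alpha'}(x)\le(\alpha-\alpha')\log\bar x+H_{\alpha'}(\bar x)=H_\alpha(\bar x).$$
The equality case follows from Proposition 1(b). ∎

### A.7 Proofs of Proposition 2 and Corollary 2

*Step 1: the total disorder is small.* Numbers of the form $a^2+3b^2$ are Löschian. Choosing first $a$ and then $b$ greedily gives one within $C\nu_*^{1/4}$ of $\nu_*$. The corresponding hexagonal pattern fits the city. By (15), a maximizer therefore has $\theta\le C\nu_*^{-3/2}$. Then (17) gives
$$|\log(m/m_*)|\le C\nu_*^{-3/4},\qquad D\le C\nu_*^{-1/2}. \tag{18}$$
For large $N_0$, every core atom is $4$-good. By (6), their number is $N=\nu+O(D)$.

*Step 2: $N$ is Löschian.* We work in the normalized units. Each Voronoi cell of the core is a nearly regular hexagon. The triangles of links thus form the Delaunay triangulation of the core, with six triangles at every vertex.

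Give each triangle the metric of an equilateral triangle of side $\ell$. The resulting surface is flat, complete, and simply connected, so it is the Euclidean plane. We obtain an orientation-preserving homeomorphism $\psi$ of the plane that maps the triangles of $\Lambda$ affinely onto these triangles.

Under $\psi$, the nonzero periods correspond to orientation-preserving isometries without fixed points. These are translations by a sublattice $\Gamma'\subset\Lambda$ of index $N$. Hence $\psi(y+\gamma')=\psi(y)+L\gamma'$ for $\gamma'\in\Gamma'$, where $L=\langle\nabla\psi\rangle$.

Write $Ly=ay+b\bar y$. On a triangle with vertex $i$, the antilinear part of $\nabla\psi$ is $O(d_i)$. Therefore
$$|b|\le C(D/N)^{1/2},\qquad|a|^2-|b|^2=\nu/N .$$

Let $\omega=e^{\mathrm i\pi/3}$. The period lattice has a basis $\gamma,\omega\gamma$ with $|\gamma|\le CN^{1/2}$. The corresponding basis $\gamma_1=L^{-1}\gamma$, $\gamma_2=L^{-1}(\omega\gamma)$ of $\Gamma'$ satisfies
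$$|\gamma_2-\omega\gamma_1|\le C|b||\gamma|\le CD^{1/2}<\ell .$$
Both $\gamma_2$ and $\omega\gamma_1$ lie in $\Lambda$, so they are equal. Thus $N=|\gamma_1/\ell|^2$ is Löschian.

*Step 3: the disorder vanishes.* A hexagonal pattern with market area $m'=A/N$ now fits the city, and $|\log(m'/m)|\le CD/\nu$. By (15) and (18), the slope of $H$ in $\log m$ between $m$ and $m'$ is $O(m_*^3\nu_*^{-3/4})$. Maximality and (16) give
$$H(m')\le J(x)\le H(m')-\big(c-C\nu_*^{-3/4}\big)m_*^3D/\nu .$$
For large $N_0$ this forces $D=0$, which proves (a).

Part (b) follows from the strict concavity in (15). To select a given Löschian number $N\ge N_0$, choose $\beta$ so that $\nu_*=N$.

*Step 4: comparative statics.* It suffices to change one parameter at a time, since $(\alpha',\beta)$ also satisfies the hypotheses. The selected number maximizes
$$-(\alpha-1)\log N-\mathcal E\big(\beta\sqrt{A/N}\big)$$
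over Löschian numbers. Let $N$ and $N'$ be the selections before and after the change.

If $\alpha'>\alpha$, adding the two optimality inequalities gives $(\alpha'-\alpha)\log(N/N')\ge0$.

If $\beta'<\beta$ and $N'>N$, adding them gives
$$\mathcal E\big(\beta\sqrt{A/N}\big)+\mathcal E\big(\beta'\sqrt{A/N'}\big)\le\mathcal E\big(\beta\sqrt{A/N'}\big)+\mathcal E\big(\beta'\sqrt{A/N}\big).$$
The two arguments on the right lie strictly between those on the left and have the same product. All four are at most $\sqrt{m_0}$. This contradicts the strict convexity of $\mathcal E$ in $\log\varepsilon$, which is part of (15). ∎

*Proof of Corollary 2.* As in A.1, extract a subsequence along which sizes and locations converge and $S_x$ converges uniformly. Moving the centers of a continuum maximizer to their nearest zones shows that the optimal values of the finite models have lower limit at least $\max J$. The limiting accessibility is therefore positive, and its mean logarithm is at least $\max J$. As in A.1, this excludes both loss of mass and coincident centers. The limit is a maximizer, and Proposition 2 applies. ∎

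### A.8 Proof of Proposition 3

We first show that, in any balanced $x\in\mathcal X$,
$$\text{the share of retailers outside $\tau$-hexagonal centers is at most }C\theta/\tau^2. \tag{19}$$
We may assume $\theta\le c\tau^2$. By (9) and (17), every core atom with $d_i(4)\le c\tau$ is $\tau$-hexagonal. By (8), at most $CD/\tau^2$ core atoms fail this condition. Center $i$ holds the share $w_i^{1/\alpha}/\nu$, and Taylor's formula with (5) and (6) gives $\sum_{\rm core}w_i^{1/\alpha}=\nu+O(D)$. Now (19) follows from (17).

(a) We may assume that $\nu_*$ is large. Round a reduced basis of $\Gamma$ to points of $\sqrt{m_*}\Lambda$. This gives a linear map $L$ with $\Gamma\subset\sqrt{m_*}L\Lambda$ and $|L-\mathrm{Id}|\le C\nu_*^{-1/2}$. Equal centers on $\sqrt{m_*}L\Lambda$ achieve
$$J=(\alpha-1)\log(m_*\det L)-\Big\langle\Phi\Big(\sum_{\xi\in\Lambda^*\setminus\{0\}}\hat K_{\sqrt{m_*}}(L^{-\top}\xi)e^{\mathrm i\xi\cdot y}\Big)\Big\rangle .$$
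Near the identity, this is a smooth function of $L$ with second derivatives $O(m_*^3)$. By Proposition 1 it is maximal at the identity. So a maximizer has $\theta\le C/\nu_*$, and (19) applies.

(b) After rescaling, the city is $\Omega'=\beta\Omega$. We may assume that $\beta$ is large, so that $\Omega'$ is a union of closed unit disks. Let $x$ be a maximizer on $\Omega'$.

Place $\Omega'$ inside a cell of an equilateral torus of area comparable to $\beta^2$, chosen to carry a hexagonal pattern $x^*$ with market area $m_*$. Let $\tilde x$ be the periodic state that agrees with $x$ on $\Omega'$ and with $x^*$ elsewhere. Let $x'$ be the restriction of $x^*$ to $\Omega'$.

We may take $\alpha_0$ such that $1/2\le m_*^{\alpha-1}\le1$. Then (3) shows that all four states have bounded weight $\sum x_i^\alpha$ in each unit disk. Their accessibilities are also bounded below on their respective cities. These bounds are absolute and do not involve $M$, so $M$ can be fixed in advance to make $\tilde x$ balanced.

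If two of these states agree within distance $r$ of a point in both of their cities, their log accessibilities there differ by at most $Ce^{-r/2}$. Integrating this bound, with $r$ the distance to the boundary, gives
$$f_{\mathbb T}(\tilde x)-f_{\mathbb T}(x^*)=f_{\Omega'}(x)-f_{\Omega'}(x')+O(\beta)\ge-C\beta .$$

Multiplying all sizes in $\tilde x$ by a factor $1+O(1/\beta)$ brings it into $\mathcal X$ and does not lower $f$. The resulting state has $\theta\le C/\beta$. Apply (19) with $\tau/2$. We may assume that $\tau^2\beta$ is large, since the claim is otherwise trivial.

The $\tau/2$-hexagonal centers of this state that lie in $\Omega'$, at distance at least $3$ from the boundary, are $\tau$-hexagonal for $x$. Those closer to the boundary have sizes comparable to $m_*$, and hence total size $O(\beta)$ by (3). Dividing by the area $\beta^2|\Omega|$ proves (b). ∎
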